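# The order of magnitude of the best constant comparing the $p$-norms of Dirichlet polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<p<q<\infty$ we determine, up to a bounded factor, the supremum of $\|D\|_q/\|D\|_p$ over Dirichlet polynomials of length $x$. Defant and Pérez had found the leading term of its logarithm for $p\ge1$. We also obtain a complete asymptotic expansion of the logarithm.

## 1. Introduction

For $D(s)=\sum_{n\le x}a_nn^{-s}$ put $\|D\|_p^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|D(it)|^p\,dt$, and let
$$\mho(q,p,x)=\sup_{D\ne0}\frac{\|D\|_q}{\|D\|_p}.$$
Throughout, $0<p<q<\infty$ are fixed, $x$ is large, and implied constants may depend on $p$ and $q$. We write
$$c=\log\sqrt{q/p},\qquad \kappa=\frac1p-\frac1q,\qquad L=\log x,\qquad \ell=\log\log x,\qquad J=\sqrt{L/\ell}.$$

### Previous results

Building on work of Weissler [11] and Bayart [2], Defant and Pérez [4] proved for $1\le p<q$ that
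$$\log\mho(q,p,x)=\frac L\ell\Big(c+O\Big(\frac{\log\ell}{\ell}\Big)\Big).\tag{1.1}$$
This is the estimate quoted in the later papers [3, 6], and I know of no sharper two-sided result. For $(p,q)=(1,2)$, Helson's inequality [5] and the classical bound for the divisor function give the upper bound with $O(1/\ell)$ in place of $O(\log\ell/\ell)$. Formula (1.1) leaves $\mho$ undetermined by a factor $\exp(O(L\log\ell/\ell^2))$.

### New results

We replace that factor by a constant, and we remove the restriction $p\geq1$. For $0<r<1$ let
$$\Lambda(r)=\sup_{0\neq f\in H^p(\mathbb D)}\frac{\|f(r\,\cdot)\|_q}{\|f\|_p}.$$
Weissler's theorem says that $\Lambda(r)=1$ for $r\le\sqrt{p/q}$. The following product over the primes therefore has only finitely many factors different from $1$:
$$\mathcal E(x)=\min_{\sigma>0}\ x^\sigma\prod_{\mathfrak p}\Lambda(\mathfrak p^{-\sigma}).$$

**Theorem 1.** *For all $0<p<q<\infty$,*
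$$\mho(q,p,x)\asymp\Big(\frac{\log x}{\log\log x}\Big)^{\frac1{2q}-\frac1{2p}}\,\mathcal E(x).$$

**Theorem 2.** *There are polynomials $Q_k$ of degree at most $k-1$, depending on $p,q$, such that for every $m\ge1$*
$$\log\mho(q,p,x)=L\sum_{k=1}^m\frac{Q_k(\log\ell)}{\ell^k}+O_m\Big(\frac{L(\log\ell)^m}{\ell^{m+1}}\Big).$$
*The expansion begins*
$$\log\mho(q,p,x)=\frac{cL}{\ell}\left(1-\frac{\log\ell}{\ell}+\frac1\ell\log\frac{4e\log(q/p)}{q-p}+O\Big(\frac{(\log\ell)^2}{\ell^2}\Big)\right).$$

In particular, the error term in (1.1) hides a negative term of exactly that order.

### Method and credits

The bound $\mho\le\mathcal E$ comes from Rankin's trick and tensorization as in [2]. The main work is to gain the further factor $J^{-\kappa}$ and to show that nothing more can be gained.

For the upper bound we use the duality between hypercontractivity and entropy, which goes back to Ahlswede and Gács [1]. We condition on a random set of coordinates, as in the pinning lemma of Montanari [7] and Raghavendra–Tan [9]. We also compare noise with erasure, an idea found in [8, 10]. For the lower bound we localize a product of one-variable extremal functions in frequency.

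Apart from textbook facts and the prime number theorem with its classical error term, the only result we quote is Weissler's inequality (2.2).

## 2. The problem in one variable

Integrals on tori are taken with respect to Haar probability measure, and measures are identified with their densities. For a probability measure $\nu$ let $H(\nu)=\int\nu\log\nu\in[0,\infty]$, with $H(\nu)=\infty$ if $\nu$ has no density. We use Pinsker's inequality $\|\nu-\rho\|_1^2\le2\,\mathrm{KL}(\nu\|\rho)$ and the Gibbs inequality
$$\int\psi\,d\nu\le \mathrm{KL}(\nu\|\rho)+\log\int e^\psi d\rho,\tag{2.1}$$
in which equality holds exactly when $\nu\propto e^\psi\rho$.

Let $P_t$ be convolution on $\mathbb T$ with the Poisson kernel $\sinh t/(\cosh t-\cos\theta)$. This kernel lies between $\tanh(t/2)$ and $\coth(t/2)$. For holomorphic $f$ we write $P_tf(z)=f(e^{-t}z)$. Put
$$\phi(t)=\log\Lambda(e^{-t}),\qquad \mathcal F_t(\nu)=\frac1pH(P_t\nu)-\frac1qH(\nu).$$
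The functional $\mathcal F_t(\nu)$ is jointly upper semicontinuous in $t>0$ and $\nu$, for the weak topology on probability measures. Hence it has a maximizer for each $t$.

**Lemma 3.** *We have $\phi(t)=\max_\nu\mathcal F_t(\nu)$. Let $\nu$ be a maximizer and $\mu=P_t\nu$. Let $f=e^g$, where $g$ is holomorphic, $g(0)=0$ and $|f|^p\propto\mu$ on $\mathbb T$. Then $\nu\propto|P_tf|^q$ and $\|P_tf\|_q=e^{\phi(t)}\|f\|_p$.*

*Proof.* Given $f\in H^p$, take $\nu\propto|P_tf|^q$. Subharmonicity and (2.1) give
$$\log\|P_tf\|_q=\int\log|P_tf|\,d\nu-\frac{H(\nu)}q\le\int\log|f|\,dP_t\nu-\frac{H(\nu)}q\le\log\|f\|_p+\mathcal F_t(\nu).$$
Conversely, given $\nu$, let $f$ be outer with $|f|^p=P_t\nu$. Then $\|f\|_p=1$ and
$$\mathcal F_t(\nu)=\int\log|P_tf|\,d\nu-\frac{H(\nu)}q\le\log\|P_tf\|_q\le\phi(t).$$
For a maximizer both inequalities are equalities. ∎

Thus $0\le\phi(t)\le p^{-1}\log\coth(t/2)$. By Hardy's convexity theorem, $\phi$ is convex.

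Let
$$\mathcal Q(v,w)=\sum_k|k|\hat v(k)\overline{\hat w(k)}=\iint\frac{(v(z)-v(z'))(w(z)-w(z'))}{|z-z'|^2}$$
for smooth real $v,w$ on $\mathbb T$. Weissler's logarithmic Sobolev inequality [11] states that every smooth positive probability density $v$ satisfies
$$H(v)\le2\mathcal Q(\sqrt v,\sqrt v).\tag{2.2}$$
We combine it with the Stroock–Varopoulos inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$, which is strict for $a\ne b$. For nonconstant $v=P_t\nu$ we get $-\frac d{dt}H(P_t\nu)=\mathcal Q(v,\log v)>2H(v)$. Hence
$$H(P_t\nu)\le e^{-2t}H(\nu),\quad\text{strictly if }0<H(\nu)<\infty.\tag{2.3}$$
So $\phi(t)=0$ for $t\ge c$, and $\nu=1$ is the only measure with $\mathcal F_c(\nu)\ge0$.

**Lemma 4.** *There is $\varepsilon_0\in(0,c/2)$ such that the following hold for $t=c-\varepsilon$ with $0<\varepsilon\le\varepsilon_0$.*

*(a) $\phi(c-\varepsilon)$ is a convergent power series in $\varepsilon$ with leading term $4\varepsilon^2/(q-p)$.*

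*(b) Every maximizer satisfies $|\hat\nu(1)|\asymp\|\nu-1\|_\infty\asymp\sqrt\varepsilon$.*

*(c) Every probability measure satisfies $\mathcal F_t(\nu)\le4\varepsilon|\hat\nu(1)|^2/p$.*

*Proof.* By compactness and semicontinuity, measures with $\mathcal F_t(\nu)\ge0$ tend weakly to $1$ as $\varepsilon\to0$.

*(a) and (b).* By Lemma 3, a maximizer satisfies
$$\log\nu-\frac qpP_t\log P_t\nu=\text{const}.\tag{2.4}$$
Weak convergence gives $P_t\nu\to1$ in the Wiener algebra, and then (2.4) gives $\nu\to1$ in that algebra. After a rotation, $\nu=1+2\alpha\cos\theta+w$, where $\alpha$ is real and $w$ is a real function with only frequencies $|k|\ge2$.

Project (2.4) onto these frequencies. At $(\alpha,\varepsilon,w)=0$, the derivative in $w$ of the projected equation is the invertible multiplier $1-(p/q)^{|k|-1}$. By the analytic implicit function theorem, the projected equation has a unique small solution $w(\alpha,\varepsilon)$. It is analytic, and $w=O(\alpha^2)$. Denote the corresponding density by $\nu_{\alpha,\varepsilon}$.

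Expanding the logarithms gives
$$\Big(1-\frac qpP_{2t}\Big)(w-\alpha^2\cos2\theta)=O(|\alpha|^3),$$
so $w=\alpha^2\cos2\theta+O(|\alpha|^3)$. From $H(1+v)=\int(v^2/2-v^3/6+v^4/12-\cdots)$ we obtain
$$H(\nu_{\alpha,\varepsilon})=\alpha^2+\alpha^4/4+O(|\alpha|^5).$$
The same formula holds for $P_t\nu_{\alpha,\varepsilon}$ with $e^{-t}\alpha$ in place of $\alpha$.

By uniqueness, changing the sign of $\alpha$ rotates $\nu_{\alpha,\varepsilon}$ by $\pi$. Therefore $\mathcal F_t(\nu_{\alpha,\varepsilon})$ is analytic in $\varepsilon$ and $a=\alpha^2$, and
$$q\mathcal F_t(\nu_{\alpha,\varepsilon})=(e^{2\varepsilon}-1)a-\frac14\Big(1-\frac pqe^{4\varepsilon}\Big)a^2+O(a^3).$$
Near the origin this is strictly concave in $a$. Its critical point is an analytic function $a(\varepsilon)=4\varepsilon/(1-p/q)+O(\varepsilon^2)$. Up to rotation, every maximizer belongs to this family, so it has $\alpha^2=a(\varepsilon)$. This proves (a) and (b).

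*(c).* We may assume $\mathcal F_t(\nu)>0$. Put $r=e^{-t}$, $a=r^2|\hat\nu(1)|^2$ and $b=\sum_{k\ge2}r^{2k}|\hat\nu(k)|^2$. Both $P_t\nu$ and $P_{t/2}\nu$ tend uniformly to $1$ as $\varepsilon\to0$. Hence, uniformly in $\nu$,
$$H(P_t\nu)=(1+o(1))(a+b),\qquad rH(P_{t/2}\nu)\ge(1-o(1))(a+b/r).$$
By the assumption and (2.3),
$$H(P_t\nu)\ge e^{-2c}H(\nu)\ge e^{-2\varepsilon}rH(P_{t/2}\nu).$$
Since $r$ stays away from $1$, this forces $b=o(a)$. Thus $H(P_t\nu)\le2a$ for small $\varepsilon$. By (2.3) again, $\mathcal F_t(\nu)\le p^{-1}(1-e^{-2\varepsilon})H(P_t\nu)$, and (c) follows. ∎

Write $\mathcal D=z\,d/dz$.

**Lemma 5.** *There is $\delta>0$ with the following properties. Let $0<t<c$, and let $\nu$, $\mu$ and $g=\sum_{k\ge1}\hat g(k)z^k$ be as in Lemma 3.*

*(a) The quantity $A(g)=\sum k^3|\hat g(k)|e^{\delta tk}$ is $O(t^{-5})$. It is $O(\sqrt\varepsilon)$ if $\varepsilon=c-t\le\varepsilon_0$.*

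*(b) The number $d(g)=\int\mathcal Dg\,d\mu=\int\mathcal DP_tg\,d\nu$ is real. Each of the two values $-\phi'_\pm(t)$ equals $d(g)$ for some maximizer.*

*Proof.* (a) For $|\eta|\le2\delta t$ we have
$$|\cos(\theta+i\eta)-\cos\theta|\ll\delta(t^2+t|\sin\theta|)\ll\delta(\cosh t-\cos\theta).$$
For small $\delta$, it follows that $\mu$ extends holomorphically to this strip, with $|\mu(\theta+i\eta)/\mu(\theta)-1|\le1/2$. There $\log\mu=O(\log(2+1/t))$. If $\varepsilon\le\varepsilon_0$, then $\log\mu=O(\sqrt\varepsilon)$ in the strip by Lemma 4(b). Cauchy's estimates for the Fourier coefficients give (a).

(b) The imaginary part of $d(g)$ is $-p^{-1}\int\mu\,\partial_\theta\log\mu=0$. The function $t'\mapsto\log(\|P_{t'}f\|_q/\|f\|_p)$ lies below $\phi$, touches it at $t$, and has derivative $-d(g)$ there. Hence $\phi'_-(t)\le-d(g)\le\phi'_+(t)$.

Now take maximizers $\nu_i$ at points $t_i\downarrow t$, or $t_i\uparrow t$, and pass to a weakly convergent subsequence. The limit is a maximizer at $t$. The densities $P_{t_i}\nu_i$ converge in $C^\infty$, so the values of $d$ converge. By convexity their limit is $-\phi'_+(t)$, respectively $-\phi'_-(t)$. ∎

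## 3. The saddle point

Put $\Phi(\sigma)=\sum_{\mathfrak p}\phi(\sigma\log\mathfrak p)$. Then $\log\mathcal E(x)$ is the minimum of the convex function $\sigma L+\Phi(\sigma)$.

Write $\sigma=c/v$ and $y=e^v$. Only primes $\mathfrak p<y$ contribute to $\Phi$, and $\sigma\log\mathfrak p=c-\sigma\log(y/\mathfrak p)$. The primes below $y^{1-\varepsilon_0/c}$ contribute $O(y^{1-\varepsilon_0/c}\log v)$. Lemma 4(a) applies to the others. The prime number theorem gives, for each $k\geq 1$, the asymptotic series
$$\sum_{\mathfrak p<y}\log^k(y/\mathfrak p)\sim y\sum_{i\ge0}\frac{(k+i)!}{v^{i+1}}.\tag{3.1}$$
Consequently there are constants $B_k$ such that, for every $m\geq1$,
$$\Phi(c/v)=e^v\Big(\sum_{k=3}^{m+2}B_kv^{-k}+O_m(v^{-m-3})\Big),\qquad B_3=\frac{8c^2}{q-p}.$$

Let $v_0=\ell+\log\ell+\log(c/B_3)$ and $v=v_0+s$ with $|s|\le1$. Substitution gives
$$\sigma L+\Phi(\sigma)=\frac{cL}{v_0}+\frac{cL}{\ell^2}\,\Theta_m\Big(s,\frac{\log\ell}\ell,\frac1\ell\Big)+O_m(L\ell^{-m-2}).$$
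Here $\Theta_m$ is analytic near $[-1,1]\times\{(0,0)\}$, and $\Theta_m(s,0,0)=e^s-s$.

By convexity in $\sigma$, the global minimum is attained with $|s|<1$. By the implicit function theorem, $\min_s\Theta_m$ is analytic in the last two variables, and it equals $1$ at the origin. Taylor expansion now shows that $\log\mathcal E(x)$ has an expansion of the form stated in Theorem 2, with
$$Q_1=c,\qquad Q_2(\log\ell)=-c\Big(\log\ell+\log\frac{q-p}{8c}-1\Big).$$
**Thus Theorem 2 follows from Theorem 1.**

### Notation for the proof of Theorem 1

Fix a minimizing $\sigma$ and put $y=e^{c/\sigma}$. We have shown that
$$y\asymp L\ell,\qquad\sigma\asymp1/\ell.$$
For the primes $\mathfrak p_j\le x$ put $\lambda_j=\log\mathfrak p_j$ and $t_j=\sigma\lambda_j$. Let
$$\mathcal B=\{j:\ y/4\le\mathfrak p_j\le y/2\},\qquad N=|\mathcal B|\asymp L.$$
For $j\in\mathcal B$ we have $c-t_j\asymp1/\ell$.

We identify $D$ with its Bohr lift $\sum a_nz^{\alpha(n)}$ on $\mathbb T^{\pi(x)}$, where $n=\prod\mathfrak p_j^{\alpha_j(n)}$. By the Kronecker–Weyl theorem this preserves $\|D\|_p$ for all $p>0$. For $u\in\mathbb C$ put $\tau_uz=(\mathfrak p_j^{iu}z_j)_j$.

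Let $C_a(u)=a/(\pi(a^2+u^2))$ be the Cauchy density. The entire function $u\mapsto e^{-iuL}D(\tau_uz)$ is bounded for $\operatorname{Im}u\le\sigma$. Hence
$$\log|D(z)|\le\sigma L+\int_{\mathbb R}\log|D(\tau_{u+i\sigma}z)|\,C_\sigma(u)\,du.\tag{3.2}$$

Call a probability density $\rho$ *steady* if $\rho(\tau_uz)\le3\rho(z)$ for all real $|u|\le\sigma$. Marginals of steady densities are steady. For any density $\rho_0$ and any $a\ge\sigma$, the density $\int\rho_0(\tau_uz)C_a(u)\,du$ is steady, because $C_a(u'+u)\le3C_a(u')$ for $|u|\le a$.

The next lemma produces the factor $J$ in both bounds.

**Lemma 6.** *Fix $c_1>0$. Let $A\subset\mathcal B$, let $Z(z)=\sum_{j\in A}b_jz_j$ with $|b_j|=1$, and let $M\ge c_1N/\sqrt\ell$. For large $x$, every steady $\rho$ satisfies*
$$\rho\big(|Z-M|\le R\sqrt N\big)\ll_{c_1}R/J\qquad(R>0).$$

*Proof.* Let $s=R\sqrt N$ and $\Omega=\{|Z-M|\le s\}$. Since $\sqrt N/M\ll1/J$, it suffices to prove $\rho(\Omega)\ll s/M$. We may assume $s\le M/2$.

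Put $u_0=\min(\sigma,1/\log y)\asymp1/\ell$. For real $u$ we have $|Z(\tau_uz)-y^{iu}Z(z)|\le N|u|\log4$. If $z$ and $\tau_uz$ both lie in $\Omega$ and $|u|\le u_0$, then
$$2s\ge|y^{iu}-1|\frac M2-N|u|\log4\gg|u|M\ell.$$
So for every $z$, the set of $u\in[0,u_0]$ with $\tau_uz\in\Omega$ has diameter $O(s/(M\ell))$. Integrating against $\rho$ and using steadiness gives $u_0\rho(\Omega)\ll s/(M\ell)$. ∎

## 4. The upper bound

For a random vector $X$ on a torus, let $H(X)$ be $H$ of its law. Let $H(X|U)$ be the average of $H$ over its conditional laws. The chain rule holds as usual. With our sign convention conditioning *increases* $H$, and $H(X|U)-H(X)$ is the mutual information $I(X;U)$.

### Step 1. Reduction to an entropy deficit

Let $D\neq0$ have length at most $x$. Take the following independent random variables:

- $X^0$ with density $|D|^q/\|D\|_q^q$;
- $T$ with density $C_\sigma$;
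- for each $j$, a variable $\xi_j\in\mathbb T$ whose density is the kernel of $P_{t_j}$.

Put $X=\tau_TX^0$ and $Y_j=X_j\xi_j$. The densities of $X$ and $Y$ are bounded, so all entropies below are finite. The law of $Y$ is steady, and $H(X)\le H(X^0)$ by convexity.

By (3.2), subharmonicity in each variable, and (2.1),
$$\begin{aligned}\log\|D\|_q&=\mathbb E\log|D(X^0)|-\frac{H(X^0)}q\\&\le\sigma L+\mathbb E\log|D(Y)|-\frac{H(X)}q\\&\le\sigma L+\log\|D\|_p+\frac{H(Y)}p-\frac{H(X)}q.\end{aligned}\tag{4.1}$$

Let $A$ be a set of indices, and let $U$ be a function of $X$ and $(\xi_i)_{i\notin A}$. Define
$$\Delta(A|U)=\sum_{j\in A}\phi(t_j)-\frac1pH(Y_A|U)+\frac1qH(X_A|U).$$
We omit $U$ when there is no conditioning. For a single index, Lemma 3 gives
$$\Delta(j|U)=\mathbb E\big[\phi(t_j)-\mathcal F_{t_j}(\operatorname{law}(X_j|U))\big]\ge0.\tag{4.2}$$
For $j\notin C$, the chain rule gives
$$\Delta(C\cup\{j\}|U)-\Delta(C|U)=\phi(t_j)-\frac1pH(Y_j|U,Y_C)+\frac1qH(X_j|U,X_C).$$
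By data processing, $H(Y_j|U,Y_C)\le H(Y_j|U,X_C)$. Also $\Delta(j|U,Y_C)\ge0$. These two facts yield, respectively,
$$\Delta(C\cup\{j\}|U)-\Delta(C|U)\ge\Delta(j|U,X_C)\ge0,\tag{4.3}$$
$$\Delta(C\cup\{j\}|U)-\Delta(C|U)\ge\frac1q\big[H(X_j|U,X_C)-H(X_j|U,Y_C)\big].\tag{4.4}$$
In particular, $\Delta(A|U)$ is nonnegative and increases with $A$.

Write $\Delta=\Delta(\mathcal B)$. By (4.1), $\|D\|_q/\|D\|_p\le\mathcal E(x)e^{-\Delta}$. It remains to prove
$$\Delta\ge\kappa\log J-O(1).\tag{4.5}$$

### Step 2. A random partition

Let $\mathcal B=A\sqcup B$ and $I=I(Y_A;X_B)$. The chain rule gives
$$H(Y_{\mathcal B})=H(Y_A|X_B)+H(Y_B|Y_A)-I,\qquad H(X_{\mathcal B})=H(X_A|X_B)+H(X_B|Y_A)-I.$$
Therefore
$$\Delta=\Delta(A|X_B)+\Delta(B|Y_A)+\kappa I(Y_A;X_B).\tag{4.6}$$

Order $\mathcal B$ uniformly at random as $j_1,\dots,j_N$. Put $B_k=\{j_1,\dots,j_k\}$ and $A_k=\mathcal B\setminus B_k$. Let $\langle\cdot\rangle$ denote the average over orderings, and set
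$$\Delta_k=\langle\Delta(A_k|X_{B_k})\rangle,\qquad I_k=\langle I(Y_{A_k};X_{B_k})\rangle,\qquad e_k=\langle H(X_{j_{k+1}}|X_{B_k})\rangle,$$
$$\gamma_k=e_{k+1}-e_k=\langle I(X_{j_{k+1}};X_{j_{k+2}}|X_{B_k})\rangle\ge0.$$
Put $N'=\lfloor N/2\rfloor$. By (4.6),
$$\Delta\ge\Delta_k+\kappa I_k\qquad(0\le k<N').\tag{4.7}$$

### Step 3. Large correlations make $\Delta_k$ large

For $j\in\mathcal B$, the density of $\xi_j$ is at least $\eta=\tanh(c/4)$. We may therefore generate $\xi_j$ as follows: with probability $\eta$ it is uniform, and we call $j$ *erased*; otherwise it is drawn from the remaining law. The erasures are independent of each other and of $X$.

Let $k\le m<N$ and $C=B_m\setminus B_k$. The vector $Y_C$ can be simulated from the erasure pattern and the unerased coordinates of $X_C$. By data processing and exchangeability of the ordering,
$$\langle H(X_{j_{m+1}}|X_{B_k},Y_C)\rangle\le\mathbb E\,e_{m-\mathrm{Bin}(m-k,\eta)}.$$
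Summing (4.4) over $m$, with $U=X_{B_k}$, gives
$$q\Delta_k\ge\sum_{m=k}^{N-1}\ \sum_{i=k}^{m-1}\gamma_i\,\mathbb P\big(\mathrm{Bin}(m-k,\eta)\ge m-i\big).$$
For $k\le i<N'$, keep only the terms $m=i+d$ with $1\le d\le i-k$. The coefficient of $\gamma_i$ is then at least
$$\sum_{d\geq1}\mathbb P(\mathrm{Bin}(i-k,\eta)\ge d)=\eta(i-k).$$
Summing over $k$, we get
$$\sum_{k<N'}\Delta_k\ge\frac\eta{2q}\sum_{k<N'}k^2\gamma_k.\tag{4.8}$$

### Step 4. Small correlations make $I_k$ large

Fix $k<N'$. For $j\in A_k$ let $m_j=\mathbb E(X_j|X_{B_k})$. By Lemma 4(a) and (c), there is $c_2>0$ such that the integrand in (4.2), with $U=X_{B_k}$, is $\gg\ell^{-2}$ whenever $|m_j|\le c_2/\sqrt\ell$.

Call the pair (ordering, $X_{B_k}$) *bad* if $|m_j|\le c_2/\sqrt\ell$ for at least half of the $j\in A_k$. Its probability $\pi_k$ satisfies $\pi_k\ll\ell^2\langle\Delta(j_{k+1}|X_{B_k})\rangle$. Summing and using (4.3),
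$$\sum_{k<N'}\pi_k\ll\ell^2\Delta.\tag{4.9}$$

Condition on the ordering and on $X_{B_k}$. Choose $|b_j|=1$ with $b_jm_j=|m_j|$, and put $Z(z)=\sum_{j\in A_k}b_jz_j$. Let $M$ and $V$ be the conditional mean and variance of $Z(Y)$. If the pair is not bad, then
$$M=\sum_{j\in A_k} e^{-t_j}|m_j|\gg N/\sqrt\ell.$$

For $i\ne j$, the conditional covariance of $Y_i,Y_j$ is $e^{-t_i-t_j}$ times that of $X_i,X_j$. Pinsker's and Jensen's inequalities therefore give, on averaging over the ordering and $X_{B_k}$,
$$\mathbb EV\le N+N^2\sqrt{2\gamma_k}.$$
Trivially we also have $V\le N^2$.

Let $\rho$ be the unconditional law of $Y_{A_k}$ for the given ordering. It is steady. If the pair is not bad, Lemma 6 and a dyadic decomposition give
$$\int(1+|Z-M|^2/N)^{-1}d\rho\ll1/J.$$
Apply (2.1) with $\psi=-\log(1+|Z-M|^2/N)$, and then Jensen's inequality. This gives
$$\mathrm{KL}\big(\operatorname{law}(Y_{A_k}|X_{B_k})\,\big\|\,\rho\big)\ge\log J-\log(1+V/N)-O(1).$$
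For bad pairs we use only $\mathrm{KL}\ge0$. Averaging, we obtain
$$I_k\ge(1-\pi_k)\log J-\log(1+\mathbb EV/N)-O(1).\tag{4.10}$$

### Step 5. Conclusion

For $k=0$ we have $\log(1+\mathbb EV/N)\le\log(1+N)$. For $k\ge1$,
$$\log(1+\mathbb EV/N)\le\log\frac Nk+\log\big(2+\sqrt{2k^2\gamma_k}\big)\le\log\frac Nk+\frac{\eta}{2q\kappa}k^2\gamma_k+O(1).$$
Average (4.7) over $0\le k<N'$ and insert (4.8)–(4.10). The terms $k^2\gamma_k$ cancel, and $\sum_{1\le k<N'}\log(N/k)=O(N)$. We are left with
$$\Delta\ge\kappa\log J-O(1)-O(\ell^3\Delta/N).$$
If $\Delta\le\kappa\log J$, the last term is $o(1)$. Otherwise (4.5) is trivial. This proves (4.5), and hence $\mho\ll J^{-\kappa}\mathcal E(x)$.

## 5. The lower bound

In this section $c'$ denotes positive constants that may change from line to line.

### Step 1. A product of extremal functions

Since $\sigma$ is a minimizer and $\phi'(t)=0$ for $t\ge c$,
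$$-\sum_{\mathfrak p_j<y}\lambda_j\phi'_+(t_j)\le L\le-\sum_{\mathfrak p_j<y}\lambda_j\phi'_-(t_j).$$
By Lemma 5(b), both ends have the form $\sum\lambda_jd(g_j)$ for suitable maximizers at the $t_j$. Pass from one choice to the other, one prime at a time. By Lemma 5(a), each change is $O(\ell^6)$. We can therefore choose maximizers $\nu_j$, with associated $\mu_j$ and $g_j$, such that
$$\sum_j\lambda_jd(g_j)=L+O(\ell^6).\tag{5.1}$$
For $\mathfrak p_j\ge y$ take $g_j=0$ and $\mu_j=\nu_j=1$.

Put $h=\sigma/J\asymp(L\ell)^{-1/2}$. By Lemma 5(a), $A(g_j)^2\ll\sigma\log(y/\mathfrak p_j)$ for $y^{1-\varepsilon_0/c}\le\mathfrak p_j<y$, and $A(g_j)\ll\ell^5$ for the smaller primes. With (3.1) this gives
$$\sum_j A(g_j)\ll L,\qquad\sum_j\lambda_j^2A(g_j)^2\ll h^{-2}.\tag{5.2}$$

Define $F(z)=\exp\sum_j g_j(z_j)$ and $G(z)=F(\tau_{i\sigma}z)$. By Lemma 3,
$$\|G\|_q=e^{\Phi(\sigma)}\|F\|_p,\qquad |F|^p\propto\mu:=\bigotimes\mu_j,\qquad|G|^q\propto\nu:=\bigotimes\nu_j.\tag{5.3}$$

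### Step 2. Behaviour along the flow

Let $(W,s,\rho_j,w_j)$ denote either $(F,p,\mu_j,g_j)$ or $(G,q,\nu_j,P_{t_j}g_j)$. In this step, $\mathbb E$ is expectation with respect to $\bigotimes\rho_j$. Put
$$R_u(z)=e^{-iuL}\frac{W(\tau_uz)}{W(z)}=e^{\psi(u)},\qquad\psi(u)=-iuL+\sum_j\big(w_j(\mathfrak p_j^{iu}z_j)-w_j(z_j)\big),$$
and let $S(z)=\max_{0\le u\le h}|R_u(z)|$. Define $\chi(u)=\min(u^2/h^2,\sqrt L)$ for $|u|\le\sqrt L$, and $\chi(u)=0$ otherwise.

**Lemma 7.**

*(a) For every $\beta>0$, we have $\mathbb ES^\beta\ll_\beta1$.*

*(b) For $0<\beta<s$ and real $u$, we have $\mathbb E|R_u|^\beta\le e^{-c'\chi(u)}$.*

*(c) For $0<\beta<s$ and real $u$, we have $\mathbb E\max_{u\le v\le u+h}|R_v|^\beta\ll e^{-c'\chi(u)}$.*

*The constants may depend on $\beta$.*

*Proof.* (a) Let $|\operatorname{Im}u|\le\delta\sigma$ and $k\le3$. The function $\mathcal D^kw_j(\mathfrak p_j^{iu}z_j)$ is bounded by $A(g_j)$ and has Haar mean zero. Also $\|\rho_j-1\|_1\ll A(g_j)$, since $\rho_j\propto e^{s\operatorname{Re}w_j}$. By (5.1) and (5.2),
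$$\mathbb E\psi'(0)=O(\ell^6),\qquad\mathbb E\psi''(u)=O(h^{-2}),\qquad\psi'''(u)=O(\ell^3L).\tag{5.4}$$
Thus $\mathbb E\psi(u)=O(1)$ for complex $|u|\le2h$.

The summands of $\psi(u)$ are independent and bounded by $|u|\lambda_jA(g_j)$. Hoeffding's lemma and (5.2) give $\mathbb E|R_u|^\beta\ll_\beta1$ on this disc. By subharmonicity, $S^\beta\ll h^{-2}\iint_{|u|\le2h}|R_u|^\beta$. This proves (a).

(b) With $\theta=\beta/s$,
$$\mathbb E|R_u|^\beta=\prod_j\int\rho_j(\mathfrak p_j^{iu}z)^\theta\rho_j(z)^{1-\theta}.$$
The AM–GM inequality gives
$$a^\theta b^{1-\theta}\le\theta a+(1-\theta)b-\min(\theta,1-\theta)(\sqrt a-\sqrt b)^2.$$
For probability densities $a,b$ we have $4\int(\sqrt a-\sqrt b)^2\ge\|a-b\|_1^2\ge|\hat a(1)-\hat b(1)|^2$. So every factor is at most $1$, and Lemma 4(b) yields
$$\mathbb E|R_u|^\beta\le\exp\Big(-\frac{c'}\ell\sum_{j\in\mathcal B}|\mathfrak p_j^{iu}-1|^2\Big).$$

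For $|u|\le1/\log y$, the sum is $\gg N\ell^2u^2\asymp\ell u^2/h^2$.

Now let $1/\log y\le|u|\le\sqrt L$. The numbers $n\in[y/4,y/2]$ with $|n^{iu}-1|\le\ell^{-3}$ lie in $O(1+|u|)$ intervals of length $O(y\ell^{-3}/|u|)$. These intervals contain $O(\sqrt L+y\ell^{-2})=o(N)$ integers. The sum is therefore $\gg L\ell^{-6}$. This proves (b).

(c) The maximum equals $|R_u|^\beta(S\circ\tau_u)^\beta$. With $\theta=\beta/(2s)$, Hölder's inequality bounds its expectation by
$$\big(\mathbb E|R_u|^s(S\circ\tau_u)^{2s}\big)^\theta\,\big(\mathbb E|R_u|^{\beta/(2-2\theta)}\big)^{1-\theta}.$$
The first expectation equals $\mathbb ES^{2s}$, by invariance of Haar measure. Since $\beta/(2-2\theta)<s$, parts (a) and (b) apply. ∎

### Step 3. The polynomial

Fix a smooth function $\vartheta\ge0$, not identically zero, supported in $[-1,0]$. Define Schwartz functions $k_0,k_1$ by
$$\int k_0(v)e^{iv\xi}dv=\vartheta(\xi),\qquad\int k_1(v)e^{iv\xi}dv=e^\xi\vartheta(\xi).$$
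Then $k_1(0)>0$. Put $K_i(u)=\sigma^{-1}k_i(u/\sigma)$.

The series $F=\sum F_nz^{\alpha(n)}$ converges absolutely. Define
$$D(z)=\sum_nF_n\,\vartheta\big(\sigma\log(n/x)\big)z^{\alpha(n)}.$$
This is a Dirichlet polynomial supported on $xe^{-1/\sigma}\le n\le x$. Comparing coefficients,
$$D(z)=\int F(\tau_uz)e^{-iuL}K_0(u)\,du=x^\sigma\int G(\tau_uz)e^{-iuL}K_1(u)\,du.\tag{5.5}$$
For $m\in\mathbb Z$ and every fixed $a>0$,
$$\omega_m:=\int_{mh}^{(m+1)h}(|K_0|+|K_1|)\ll_aJ^{-1}(1+|m|/J)^{-a}.\tag{5.6}$$

### Step 4. The $p$-norm

We claim that
$$\|D\|_p\ll J^{1/p-1}\|F\|_p.\tag{5.7}$$
Use Step 2 with $W=F$.

Suppose first that $p\le1$. By (5.5), $|D|\le\sum_m\omega_m(|F|S)\circ\tau_{mh}$. Lemma 7(a) and (5.6) give
$$\|D\|_p^p\le\sum_m\omega_m^p\,\|FS\|_p^p\ll J^{1-p}\|F\|_p^p.$$

Now suppose $p>1$. Let $U(z)=\int|F(\tau_uz)||K_0(u)|\,du$, so that $|D|\le U$. Expand one factor in $U^p=U\cdot U^{p-1}$ and use invariance of Haar measure:
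$$\|U\|_p^p=\|F\|_p^p\int|K_0(v)|\ \mathbb E_\mu\Big(\int|R_u||K_0(u+v)|\,du\Big)^{p-1}dv.$$
Take $\beta=\max(1,p-1)<p$. By Minkowski's inequality and Lemma 7(b), the inner integral has $L^\beta(\mu)$ norm at most $\int e^{-c'\chi(u)}|K_0(u+v)|\,du$. This is $O(h/\sigma)=O(1/J)$ for $|v|\le\sqrt L/2$, and it is $O(1)$ for all $v$. The integral of $|K_0|$ over $|v|>\sqrt L/2$ decays faster than any power of $L$. Hence $\|U\|_p^p\ll J^{1-p}\|F\|_p^p$, which proves (5.7).

### Step 5. A pointwise lower bound

Now use Step 2 with $W=G$. We claim that
$$|D(z)|\gg x^\sigma|G(z)|/J\quad\text{on a set of $\nu$-measure at least }1/2.\tag{5.8}$$
By (5.5), $D/(x^\sigma G)=\int R_uK_1(u)\,du$. We split this integral at $|u|=hL^{1/10}$.

Let $\beta=\min(1,q/2)$. By Lemma 7(c), the $\beta$-th moment of the outer part is
$$\ll\sum_{|m|\ge L^{1/10}-1}\omega_m^\beta e^{-c'\chi(mh)}.$$
By (5.6) and the definition of $\chi$, this decays faster than any power of $L$. So the outer part is $o(1/J)$ with probability $1-o(1)$.

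For the inner part put $a=h\psi'(0)$ and $b=-h^2\psi''(0)$. By (5.4), uniformly for $|v|\le L^{1/10}$,
$$\psi(hv)=av-bv^2/2+O(L^{-1/5}\ell^{3/2}).$$
Independence, (5.2) and (5.4) give
$$\mathbb E|a|^2\ll1,\qquad|\mathbb Eb|\ll1,\qquad\operatorname{Var}b\ll h^2\ell^2=o(1).$$
Since $\operatorname{Re}w_j=q^{-1}\log\nu_j+\text{const}$, integration by parts and the Cauchy–Schwarz inequality give
$$\operatorname{Re}\mathbb Eb=\frac{h^2}q\sum_j\lambda_j^2\int\frac{(\partial_\theta\nu_j)^2}{\nu_j}\ge\frac{h^2}q\sum_{j\in\mathcal B}\lambda_j^2|\hat\nu_j(1)|^2\gg1.$$

Thus, with probability at least $3/4$, the pair $(a,b)$ lies in a fixed compact subset of $\mathbb C\times\{\operatorname{Re}b>0\}$. On that event the inner part equals
$$\frac1J\int_{|v|\le L^{1/10}}e^{av-bv^2/2+o(1)}k_1(v/J)\,dv=\frac1J\Big(k_1(0)\sqrt{2\pi/b}\;e^{a^2/(2b)}+o(1)\Big).$$
Its modulus is $\gg1/J$. This proves (5.8).

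### Step 6. The $q$-norm

Choose $|b_j|=1$ so that $Z=\sum_{j\in\mathcal B}b_jz_j$ has $\nu$-mean
$$M=\sum_{j\in\mathcal B}|\hat\nu_j(1)|\gg N/\sqrt\ell.$$
The variance of $Z$ is at most $N$, so the set $\Omega=\{|Z-M|\le2\sqrt N\}$ has $\nu(\Omega)\ge3/4$. By (5.8),
$$\int_\Omega|D|^q\gg(x^\sigma/J)^q\,\|G\|_q^q.\tag{5.9}$$

Since $D$ is supported on $n\ge xe^{-1/\sigma}$, the function $e^{-iu(L-1/\sigma)}D(\tau_uz)$ is bounded in the upper half-plane. Hence, for real $u$,
$$e^{q(\sigma L-1)}|D(\tau_{u+i\sigma}z)|^q\le\int|D(\tau_{u+v}z)|^qC_\sigma(v)\,dv.$$
Combine this with (3.2), Jensen's inequality and $C_\sigma*C_\sigma=C_{2\sigma}$. We obtain
$$|D(z)|^q\le e^q\int|D(\tau_uz)|^qC_{2\sigma}(u)\,du=e^q\|D\|_q^q\,\rho(z),$$
where $\rho$ is a steady density. Lemma 6 now gives $\int_\Omega|D|^q\ll\|D\|_q^q/J$. Together with (5.9), this yields
$$\|D\|_q\gg x^\sigma J^{1/q-1}\|G\|_q.$$
Dividing by (5.7) and using (5.3),
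$$\mho(q,p,x)\ge\frac{\|D\|_q}{\|D\|_p}\gg J^{-\kappa}x^\sigma e^{\Phi(\sigma)}=J^{-\kappa}\mathcal E(x).$$
With Section 4, this proves Theorem 1, and hence Theorem 2. ∎
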